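\documentclass[runningheads,a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\val}[1]{\langle #1 \rangle}
\newcommand{\may}{\mathrm{may}}
\newcommand{\must}{\mathrm{must}}
\newcommand{\pad}{\mathrm{pad}}
\newcommand{\Sp}{\Sigma^{\oplus}}

\begin{document}

\title{Finitary semantics with choice\\ and monadic second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Grellois and Melli\`es showed that every MSO property of the trees generated by
recursion schemes is computed by a finitary semantics. We prove a converse, for
arbitrary infinite trees. A set $L$ of trees is MSO-definable if and only if
two properties of nondeterministic trees, ``some resolution belongs to $L$''
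and ``every resolution belongs to $L$'', are recognised by compositional
semantics with finitely many values at each arity. No order, topology or
acceptance condition is assumed of these semantics. One of the two properties
alone does not suffice. Without nondeterminism, a finitary semantics can even
recognise a property which is undecidable on recursion schemes of order one.
\end{abstract}

\section{Introduction}

Ong~\cite{ong} proved that the tree generated by a higher-order recursion
scheme has a decidable monadic second-order (MSO) theory. Grellois and
Melli\`es~\cite{gm}, and Salvati and Walukiewicz~\cite{sw}, gave this theorem a
denotational explanation: a formula determines a finite model of the
$\lambda Y$-calculus, and its truth can be read off the denotation of the
scheme. Melli\`es~\cite{mellies} then extended the interpretation to infinite
terms. All these models are built from parity automata. To understand the scope
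of the method, one would like to know whether this is forced:
\begin{quote}
Suppose that a property of infinite trees can be read off a compositional
semantics with finitely many values at each arity. Is the property definable
in MSO?
\end{quote}
This is also the basic question in the algebraic theory of infinite trees.
For infinite words the answer is positive, by B\"uchi's application of Ramsey's
theorem, see~\cite{perrin-pin}. For trees, Boja\'nczyk and Klin~\cite{bk} found
a counterexample. Blumensath~\cite{blum-bc,blum-reg} recovered the
MSO-definable languages by restricting the evaluation of infinite trees: it has
to be MSO-definable itself, or to be computed from the values of branches by
meets and joins, as in a game. More recently, Colcombet, Doumane and
Kuperberg~\cite{cdk} proved that finiteness does suffice if only \emph{regular}
trees are considered. Regular trees are the values of the schemes of order
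zero, and we shall see that their theorem already fails at order one.

We show that the missing hypothesis is nondeterminism. The schemes used in
verification usually contain choices, which stand for inputs or for tests that
have been abstracted away. One asks whether such a scheme \emph{may} satisfy a
specification, or whether it \emph{must}. Our main result
(Theorem~\ref{th/main}) reads as follows.
\begin{quote}
A set $L$ of trees is MSO-definable if and only if ``may belong to $L$'' and
``must belong to $L$'' are both recognised by finitary semantics.
\end{quote}
Here $L$ is an arbitrary set, and the semantics are only asked to be finite and
compatible with substitution. To our knowledge, no characterisation of Rabin's
tree languages by these two conditions alone was known. The theorem also has an
ordered form, which shows that the coloured semantics of~\cite{gm} is universal
among the finitary semantics equipped with angelic and demonic choice.

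The proof starts from the theorem of~\cite{cdk}, which supplies an automaton
that is correct on regular trees. What remains is to pass from regular trees to
all trees. For words, one cuts the word into factors and replaces them by
equivalent ones. A factor of a tree, however, may lead to infinitely many
different subtrees, and then it has no finite arity and no value. We use choice
to let these exits share a continuation. We first insert at every node an
infinite choice between identical copies of the same subtree. An accepting run
has to treat infinitely many of the copies alike, and they can then be exchanged
for different alternatives. In this way the given tree becomes a resolution of
a nondeterministic tree which has the same value as an accepted regular tree.

Two of our tools have earlier sources. Nondeterministic regular trees and their
resolutions are used in~\cite{cdk}. Our induction on states follows McNaughton
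and Yamada~\cite{my}, and related decompositions of trees along runs appear
in~\cite{blum-exp}.

\subsubsection*{Plan of the paper.}
Trees, schemes and choice are introduced in \S\ref{sec/trees}, and automata in
\S\ref{sec/mso}. Finitary semantics are defined in \S\ref{sec/sem}.
In \S\ref{sec/beyond} we give two examples which escape MSO. The main
construction occupies \S\ref{sec/choice}. The characterisation and its
consequences for model-checking follow in \S\ref{sec/main}, and
\S\ref{sec/ccl} concludes.

\section{Recursion schemes, trees and choice}
\label{sec/trees}

\noindent\textbf{Trees and substitutions.}
The letters $\Sigma$ and $\Delta$ denote finite ranked alphabets. The letter
$\Gamma$ denotes a ranked alphabet which may be infinite, but whose arities are
bounded. Let $T_n(\Gamma)$ be the set of finite or infinite trees over $\Gamma$
and the variables $x_1,\ldots,x_n$ whose root is not a variable. Variables label
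leaves, and each may occur any number of times, from zero to infinitely many.
The trees in $T_0(\Gamma)$ are \emph{closed}. A tree is \emph{regular} when it
has finitely many distinct subtrees.

A \emph{substitution} $\theta$ from $\Gamma$ to $\Delta$ assigns a tree
$\theta(g)\in T_k(\Delta)$ to each $g\in\Gamma$ of arity $k$. It acts on trees by
\[
x_i\,\theta = x_i,\qquad
g(s_1,\ldots,s_k)\,\theta \;=\; \theta(g)[x_1:=s_1\theta,\ldots,x_k:=s_k\theta].
\]
This determines $s\theta$ also when $s$ is infinite, since no $\theta(g)$ is a
variable. The tree $s\theta$ is made of \emph{blocks}. Each block is a copy of
some $\theta(g)$ and lies over a node of $s$. Two occurrences of one variable in
one block carry equal subtrees of $s\theta$.

The operations $u[x_{n+1}:=v]$ and $\mu x_{n+1}.\,u$ are special cases, obtained
from the trees $g(\bar x,h(\bar x))$ and $g(\bar x,g(\bar x,\ldots))$, where
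$\bar x=x_1,\ldots,x_n$. Both preserve regularity.

\medskip\noindent\textbf{Recursion schemes.}
A recursion scheme $\G$ is a finite system of simply-typed recursive equations
over a ranked alphabet. Unfolding its start symbol produces its value tree
$\val{\G}$, see~\cite{gm,ong}. We consider productive schemes, in which every
position of this tree eventually receives a letter.

\medskip\noindent\textbf{Choice.}
Let $\Sp$ be $\Sigma$ extended with a binary symbol $\oplus$. To \emph{resolve}
a tree $u\in T_n(\Sp)$, start at the root. At a node labelled in $\Sigma$, keep
the node and visit all its children. At a node labelled $\oplus$, erase the node
and visit one of its two children. It is forbidden to visit an infinite path of
consecutive $\oplus$-nodes. The outcome, a tree of $T_n(\Sigma)$ or a single
variable, is a \emph{resolution} of $u$. Thus the \emph{spine}
$s_0\oplus(s_1\oplus(s_2\oplus\cdots))$ offers a choice between the countably
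many trees $s_i$. For $L\subseteq T_0(\Sigma)$ we set
\begin{align*}
\may(L) &= \{\,u\in T_0(\Sp) \mid \text{some resolution of $u$ is in $L$}\,\},\\
\must(L) &= \{\,u\in T_0(\Sp) \mid \text{every resolution of $u$ is in $L$}\,\}.
\end{align*}
The complement of $\may(L)$ is $\must(T_0(\Sigma)\setminus L)$.

\begin{example}
Reading the conditional of the running example of~\cite{gm} as a choice gives
the scheme $\mathtt{S}=\mathtt{L}\;\mathtt{Nil}$ and
$\mathtt{L}\;x = x\oplus \mathtt{L}\,(\mathtt{data}\;x)$. Its value tree is a
spine, whose resolutions are the lists $\mathtt{data}^n\,\mathtt{Nil}$.
\end{example}

The \emph{padding} $\pad(t)$ of $t\in T_0(\Sigma)$ is its image under the
substitution
\[
a\;\longmapsto\; a(\bar x)\oplus\big(a(\bar x)\oplus(a(\bar x)\oplus\cdots)\big).
\]
The only resolution of $\pad(t)$ is $t$. If $t$ is regular, so is $\pad(t)$.

\section{MSO and parity tree automata}
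\label{sec/mso}

An \emph{alternating parity tree automaton} over $\Delta$ has a finite set $Q$
of states, some of them initial. For each state $q$ and letter $a$, it has a
colour $\Omega(q,a)$ in a finite set $Col\subseteq\mathbb N$, and a positive
Boolean formula $\delta(q,a)$ whose atoms are pairs of a direction and a state.
A node of a run-tree which reads $a$ in state $q$ has colour $\Omega(q,a)$, and
its children form a set of atoms satisfying $\delta(q,a)$. An infinite branch is
\emph{winning} if the greatest colour seen infinitely often on it is even.
A run-tree is winning if all its infinite branches are. A closed tree is
\emph{accepted from $q$} if it has a winning run-tree starting in $q$, and
\emph{accepted} if this holds for an initial state.

A \emph{nondeterministic} parity automaton has transitions
$(q,a,q_1,\ldots,q_k)$, and colours $\Omega(q)$ which depend only on the state.
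Its runs label every node of the input tree with one state. On a tree with
variables, runs and run-trees stop at the variables.

\begin{theorem}[Rabin~\cite{rabin69,rabin72}, Muller and Schupp~\cite{ms}]
\label{th/rabin}
MSO formulas, alternating parity automata and nondeterministic parity automata
define the same sets of closed trees. Every nonempty such set contains a regular
tree.
\end{theorem}

If $L$ is MSO-definable, then so are $\may(L)$ and $\must(L)$. Indeed, a
resolution is described by the set of $\oplus$-nodes at which the left child is
chosen. The condition on infinite paths is expressible in MSO, and the
resolution is MSO-interpretable from this set.

\section{Finitary semantics of infinite trees}
\label{sec/sem}

\begin{definition}
\label{def/sem}
A \emph{finitary semantics} over $\Delta$ is a family of maps
$\sem{-}:T_n(\Delta)\to A_n$ into finite sets, such that for all $\Gamma$, all
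$s\in T_n(\Gamma)$ and all substitutions $\theta,\theta'$ from $\Gamma$ to
$\Delta$,
\begin{equation}
\label{eq/comp}
\sem{\theta(g)}=\sem{\theta'(g)}\ \text{ for all } g\in\Gamma
\qquad\Longrightarrow\qquad \sem{s\theta}=\sem{s\theta'}.
\end{equation}
It \emph{recognises} $M\subseteq T_0(\Delta)$ if membership of $u$ in $M$ depends
only on $\sem{u}$. Such a set $M$ is called \emph{recognisable}.
\end{definition}

Condition~(\ref{eq/comp}) says that the value of a program depends only on the
values of its parts, even when there are infinitely many parts. The sort-wise
finite algebras of~\cite{bk} satisfy it. The definition requires no order, and
says nothing about how infinite branches are evaluated.

\medskip\noindent\textbf{The coloured semantics.}
Let $\A$ be an alternating automaton and $t\in T_n(\Delta)$. An \emph{exit} of a
run-tree over $t$ is a triple $(i,c,p)$ such that some path of the run-tree
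reaches $x_i$ in state $p$, the greatest colour before that leaf being $c$.
Let $\sem{t}_\A$ be the set of pairs $(E,q)$, with
$E\subseteq\{1,\ldots,n\}\times Col\times Q$, such that $t$ has a winning
run-tree from $q$ whose exits all lie in $E$. Up to the convention for reading
colours, this is the coloured Scott semantics of~\cite{gm} at the type
$o^n\to o$. The following fact is standard.

\begin{proposition}
\label{prop/col}
If $\sem{\theta(g)}_\A\subseteq\sem{\theta'(g)}_\A$ for all $g$, then
$\sem{s\theta}_\A\subseteq\sem{s\theta'}_\A$. Hence $\sem{-}_\A$ is a finitary
semantics, and every MSO-definable set is recognisable.
\end{proposition}

\begin{proof}
Cut a winning run-tree over $s\theta$ into fragments at the boundaries of the
blocks. The first fragment is a winning run-tree over some $\theta(g)$. Replace
it by a winning run-tree over $\theta'(g)$ with the same initial state and no new
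exit. Match each variable leaf of the new fragment with a leaf of the old one
which has the same exit, and repeat from there. An infinite branch of the result
either ends inside one fragment, or has the same sequence of maximal colours,
fragment by fragment, as a branch of the old run-tree. It is therefore winning.
The same matching shows that the result has no new exit.
\qed
\end{proof}

\noindent\textbf{Regular trees.}
We may assume that a finitary semantics maps onto each $A_n$. A regular tree
labelled by elements of the sets $A_n$ can then be evaluated by substituting a
representative for each label. By~(\ref{eq/comp}) the result does not depend on
the representatives, and evaluation commutes with the flattening of regular
trees of regular trees. So the $A_n$ form an algebra of regular trees which is
finite at every arity. Colcombet, Doumane and Kuperberg proved that the sets of
regular trees recognised by such algebras are definable in MSO. In our
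terminology, this gives:

\begin{theorem}[\cite{cdk}]
\label{th/cdk}
For every recognisable $M\subseteq T_0(\Delta)$, there is an MSO-definable
$R\subseteq T_0(\Delta)$ which contains the same regular trees as $M$.
\end{theorem}

The next lemma will be used to construct examples.

\begin{lemma}
\label{lem/crit}
Let $M\subseteq T_0(\Delta)$, and let $\sim$ be an equivalence of finite index on
each $T_n(\Delta)$. Suppose that $s\theta\in M\Leftrightarrow s\theta'\in M$
whenever $s$ is closed and $\theta(g)\sim\theta'(g)$ for all $g$. Then $M$ is
recognisable.
\end{lemma}

\begin{proof}
For $u,u'\in T_n(\Delta)$, write $u\approx u'$ if
$s[g:=u]\in M\Leftrightarrow s[g:=u']\in M$ for every closed tree $s$ over
$\Delta$ and one extra letter $g$ of arity $n$. This equivalence is coarser than
$\sim$, and $M$ is a union of its classes. We check that the map sending a tree
to its class satisfies~(\ref{eq/comp}).

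Let $\theta(g)\approx\theta'(g)$ for all $g$, and first let $s$ be closed.
Replace each $\theta(g)$ and $\theta'(g)$ by a fixed representative of its
$\sim$-class. This does not affect membership in $M$. Since arities are bounded,
only finitely many pairs $(\theta(g),\theta'(g))$ remain. Identify the letters
which have the same pair, and pass from $\theta$ to $\theta'$ one letter at a
time. This gives $s\theta\in M\Leftrightarrow s\theta'\in M$. For an arbitrary
$s$, apply this to the closed trees $s'[g:=s]$, extending both substitutions by
the identity on $\Delta$. We obtain $s\theta\approx s\theta'$.
\qed
\end{proof}

\section{Two finitary semantics beyond MSO}
\label{sec/beyond}

The examples of this section explain the hypotheses of the main theorem. They
are not used in its proof.

\medskip\noindent\textbf{Without choice.}
We first show that Theorem~\ref{th/cdk} does not extend to the trees generated
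by recursion schemes.

\begin{theorem}
\label{th/order1}
There are order-one schemes $\G_p$ over a fixed alphabet, computable from a prime
$p$, with the following property. For every set $S$ of primes, there is a
recognisable set $L_S$ such that $\val{\G_p}\in L_S$ if and only if $p\in S$.
In particular, some recognisable property is undecidable on order-one schemes,
and agrees on them with no MSO formula.
\end{theorem}

\begin{proof}
The alphabet has a constant $e$ and three letters $a_0,a_1,a_\#$ of arity four,
whose directions are named $0,1,\#,\downarrow$. A \emph{stack} is a nonempty word
over $\{0,1,\#\}$, with its top on the left. The direction $\downarrow$ pops, and
the other directions push their name.

Let $W$ be a set of stacks, $w\in W$, and $v$ a node of a tree. A
\emph{$W$-walk from $(v,w)$} is a finite downward path from $v$ whose directions,
applied successively to $w$, produce only stacks in $W$. It is \emph{correct} if
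it ends at a node labelled $a_b$, where $b$ is the top of the final stack.

For a set $I$ of positive integers, let $V_I$ be the set of words, possibly
empty, in which every $\#$ is immediately followed by $0^i1$ for some $i\in I$.
It is closed under concatenation and under taking suffixes. A node $v$
\emph{carries $I$} if, for some symbol $b$, all $V_Ib$-walks from $(v,b)$ are
correct. Call a tree, possibly with variables, \emph{special} if one of its nodes
carries an infinite subset of $\{p,p^2,p^3,\ldots\}$ for some $p\in S$. Let $L_S$
be the set of closed special trees.

The scheme $\G_p$ has non-terminals $F_{b,r}:o\to o$ for $b\in\{0,1,\#\}$ and
$r\in\mathbb Z/p$. It starts from $F_{1,0}\,e$, and its rules are
\[
F_{b,r}\,x \;=\; a_b\big(F_{0,r+1}(F_{b,r}\,x),\ F_{1,0}(F_{b,r}\,x),\ X,\ x\big),
\]
where $X=F_{\#,0}(F_{b,r}\,x)$ if $r=0$, and $X=e$ otherwise. The index $r$ counts
the zeros on top of the stack modulo $p$. So the root carries
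$\{p,p^2,\ldots\}$. Conversely, if a node carries $I$ and $i\in I$, the
directions $1,0^i,\#$ lead from it to a letter $a_\#$, so $p$ divides $i$. Hence
$\val{\G_p}\in L_S$ exactly when $p\in S$.

It remains to apply Lemma~\ref{lem/crit}. The \emph{trace} of a tree for $(W,w)$
is the set of pairs (final stack, final label) of the $W$-walks from its root
with initial stack $w$. Variables count as labels. For trees of $T_n$, let
$c\sim c'$ if they contain the same variables, both or neither are special, and
they have the same trace for every $(W,w)$ such that $W$ consists of stacks of
length at most $2n+1$. This equivalence has finite index.

Let $s$ be closed, $\theta(g)\sim\theta'(g)$ for all $g$, and $s\theta\in L_S$.
By the condition on variables, the same nodes of $s$ have blocks over them in
$s\theta$ and in $s\theta'$. If a block of $s\theta$ is special, it follows that
$s\theta'\in L_S$. Assume from now on that no block is special.

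Take a node of $s\theta$ which carries a set $I$ as above, with symbol $b$. Pick
$i\in I$, and put
\[
J=I\setminus\{i\},\qquad m=\#0^i1b,\qquad W=V_J\,m\subseteq V_I\,b .
\]
Let $v_0$ be the node reached by the directions $1,0^i,\#$. The \emph{region} is
the set of endpoints of $W$-walks from $(v_0,m)$. Each node of the region has a
stack $w$, and it carries $J$ since $V_Jw\subseteq W$.

\emph{Nodes of the region with equal subtrees have equal stacks.} Indeed, the
labels along the direction $\downarrow$ spell out the whole stack. So one of the
two stacks, say $zm$, is a prefix of the other, $z'm$. If $|z|<|z'|$, then $z'$
contains a $\#$ which is followed in $z'm$ by $0^i1$. This contradicts
$z'\in V_J$.

Since no block is special, every node of the region with stack $z$ has a
$V_Jz$-walk which reaches a variable of its block. In particular the region
contains the root of a block. Consider any such block $c=\theta(g)\in T_n$, with
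stack $w$ at its root. Let $H$ be the set of stacks with which the $W$-walks from
this root reach variables of $c$, and $Z$ the set of stacks with which they reach
its other nodes. By the preceding paragraph, $|H|\le n$.

Every $z\in Z$ is a suffix of an element of $H$. So are $0z$ and $1z$, which
belong to $Z\cup H$. Thus $z$ is a branching point of the tree formed by the
suffixes of elements of $H$, and $|Z|<n$. The set $Z$ is connected by pushes and
pops. Hence its elements and their neighbours are within $n$ pushes and pops
of~$w$.

Write $w=w'y$ with $|w'|=\min(|w|,n+1)$, and let
\[
W'=\{\,z \mid 1\le |z|\le 2n+1,\ zy\in W\,\}.
\]
Then $W'y$ contains $Z$ and all its neighbours in $W$. So the $W$-walks in $c$
from $w$ are its $W'$-walks from $w'$. The same holds in $c'=\theta'(g)$, by
induction on their length. Indeed, equality of traces shows that a $W'$-walk in
$c'$ which does not end at a variable has, once $y$ is restored, a final stack
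in $Z$. It follows that $c$ and $c'$ have the same trace for $(W,w)$.

Call a pair of a node of $s$ and a stack \emph{live} if some block of $s\theta$
over that node has its root in the region, with that stack. Start a $W$-walk in
$s\theta'$ at the root of a block, from a live pair. By equality of traces, it
reads correct labels inside the block, and enters the next block at a live pair.
All such walks are therefore correct. The starting node carries $J$, and
$s\theta'\in L_S$.

The last assertion follows by taking $S$ undecidable, and from~\cite{ong}.
\qed
\end{proof}

\noindent\textbf{With one kind of choice.}
Let $\Sigma$ consist of two binary letters. Following~\cite{bk}, call a tree
\emph{antiregular} if distinct nodes have distinct subtrees. Let $K$ be the set
of closed trees in which every subtree has an antiregular subtree. A random
labelling of the binary tree is almost surely antiregular, so $K$ is nonempty.
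It contains no regular tree, so it is not MSO-definable. Boja\'nczyk and Klin
proved that $K$ is recognisable. We extend their argument to nondeterministic
trees.

\begin{proposition}
\label{prop/oneside}
The set $\must(K)$ is recognisable. So is its complement
$\may(T_0(\Sigma)\setminus K)$.
\end{proposition}

\begin{proof}
Call a resolution \emph{linear} if it is finite and repeats no variable. Since
the letters are binary, there are finitely many linear resolutions at each arity.
The \emph{type} of a linear resolution is the resolution itself. The type of any
other resolution records which variables occur, whether it has a closed subtree,
and whether it has a closed subtree outside $K$. A non-linear resolution without
closed subtrees repeats a variable. Let $u\sim u'$ if the resolutions of $u$ and
of $u'$ realise the same types.

Let $s$ be closed, let $\theta(g)\sim\theta'(g)$ for all $g$, and suppose that
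$s\theta$ has a resolution $t\notin K$. It is made of \emph{parts}, one resolution
for each visited block. For each part $\pi$ and each variable $x_i$ of $\pi$,
select one of the parts attached to $\pi$ at an occurrence of $x_i$. Build a tree
$t'$ from the root down. Replace each part by a resolution of the same type of
the corresponding $\theta'(g)$, and continue at all occurrences of $x_i$ with the
selected part. An infinite chain of parts reduced to a variable in $t'$ would
come from one in $t$. So $t'$ is a resolution of $s\theta'$. The selection can be
made to reach any one prescribed part. We choose it so that $t'\notin K$.

If some part has a closed subtree outside $K$, reach that part. Then
$t'\notin K$, since $K$ is closed under taking subtrees. Otherwise, let $t_0$ be a
subtree of $t$ with no antiregular subtree. No closed subtree of a part lies in
$t_0$. Hence some part $\pi$ starts inside $t_0$, and no part at or below $\pi$
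has a closed subtree. There are two cases.

Suppose that some part at or below $\pi$ is linear, as are all parts below it.
Reach that part. The corresponding subtree of $t_0$ occurs unchanged in $t'$, so
$t'\notin K$.

Otherwise, reach $\pi$. From every part at or below $\pi$, a path through linear
parts leads to a non-linear one. The selection keeps this path, since it discards
no successor of a linear part. So every node of $t'$ below the image of $\pi$ lies
above a part which repeats a variable, and therefore above two distinct nodes
with equal subtrees. Again $t'\notin K$.

Lemma~\ref{lem/crit} concludes the proof.
\qed
\end{proof}

\section{The choice operator $\oplus$}
\label{sec/choice}

This section proves the following statement, which takes the place of Ramsey's
theorem in the argument for words. No relation is assumed between the semantics
and the set $R$.

\begin{theorem}
\label{th/cover}
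Let $R\subseteq T_0(\Sp)$ be MSO-definable. There is an MSO-definable set
$R^\circ\subseteq T_0(\Sigma)$ such that:
\begin{enumerate}
\item if $\pad(t)\in R$, then $t\in R^\circ$;
\item for every $t\in R^\circ$ and every finitary semantics over $\Sp$, there are
a closed tree $u$ and a regular tree $r\in R$ such that $t$ is a resolution of
$u$ and $\sem{u}=\sem{r}$.
\end{enumerate}
\end{theorem}

Fix a nondeterministic parity automaton $\A$ for $R$. Call a state \emph{useful}
if some closed tree is accepted from it. For each useful state $q$, use
Theorem~\ref{th/rabin} to fix a regular tree $z_q$ accepted from $q$.

\medskip\noindent\textbf{Fans.}
A fan describes a run along a spine which sends one state to infinitely many
alternatives.

\begin{definition}
A triple $\varphi=(p,c,q)$ is a \emph{fan} if there is a sequence
$(p_i,q_i)_{i\ge0}$ of pairs of states such that:
\begin{itemize}
\item $p_0=p$, and each $(p_i,\oplus,q_i,p_{i+1})$ is a transition of $\A$;
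\item the branch $p_0p_1p_2\cdots$ is winning, and its greatest colour is $c$;
\item every $q_i$ is useful, and $q_i=q$ for infinitely many $i$.
\end{itemize}
We write $\mathrm{in}(\varphi)=p$, $\mathrm{out}(\varphi)=q$ and
$\kappa(\varphi)=\max(c,\Omega(q))$.
\end{definition}

The sequences witnessing a given fan form a nonempty $\omega$-regular language.
We fix an ultimately periodic one. Call an index $i$ \emph{open} if $q_i=q$ and
the colour $c$ occurs among $p_0,\ldots,p_i$. There are infinitely many open
indices. Given trees $s_0,s_1,\ldots\in T_n(\Sp)$, let
\[
F_\varphi(s_0,s_1,\ldots)\;=\;y_0\oplus(y_1\oplus(y_2\oplus\cdots)),
\]
where the $y_i$ at open indices are $s_0,s_1,\ldots$ in this order, and
$y_i=z_{q_i}$ at the other indices. By construction:
\begin{description}
\item[(F1)] If $(s_k)$ is a periodic sequence of regular trees, then
$F_\varphi(s_0,s_1,\ldots)$ is regular.
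\item[(F2)] Winning runs from $\mathrm{out}(\varphi)$ on the trees $s_k$ extend to
a winning run from $\mathrm{in}(\varphi)$ on $F_\varphi(s_0,s_1,\ldots)$. On the
path from its root to the root of any $s_k$, both included, the greatest colour
is exactly $\kappa(\varphi)$.
\end{description}

\noindent\textbf{The automaton of fans.}
Let $\B$ be the nondeterministic automaton over $\Sigma$ whose states are the
fans, coloured by $\kappa$. A fan $\varphi$ is initial if $\mathrm{in}(\varphi)$
is initial in $\A$. The tuple $(\varphi,a,\psi_1,\ldots,\psi_k)$ is a transition
of $\B$ when
\[
\big(\mathrm{out}(\varphi),\,a,\,\mathrm{in}(\psi_1),\ldots,\mathrm{in}(\psi_k)\big)
\]
is a transition of $\A$. We define $R^\circ$ as the set of trees accepted by $\B$.

\begin{lemma}
\label{lem/pad}
If $\A$ accepts $\pad(t)$, then $\B$ accepts $t$.
\end{lemma}

\begin{proof}
Let $t=a(t_1,\ldots,t_k)$, and take an accepting run on $\pad(t)$. Along the
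topmost spine it gives a sequence $(p_i,q_i)$. Let $c$ be the greatest colour of
the $p_i$, and let $q$ occur infinitely often among the $q_i$. Then
$\varphi=(p_0,c,q)$ is a fan, which we assign to the root of $t$. Choose $i$ such
that $q_i=q$ and $c$ occurs among $p_0,\ldots,p_i$. The $i$-th alternative of the
spine is $a(\pad(t_1),\ldots,\pad(t_k))$. Continue with the runs on its immediate
subtrees.

This defines a run of $\B$ on $t$. Each infinite branch of $t$ corresponds to a
branch of $\pad(t)$, cut into finite segments whose greatest colours are the
colours of the successive fans. So the run is accepting.
\qed
\end{proof}

\noindent\textbf{Pieces and good pairs.}
Fix now a finitary semantics over $\Sp$. List the fans as
$\varphi_1,\ldots,\varphi_m$, so that their colours satisfy
$\kappa_1\ge\cdots\ge\kappa_m$, and put $\kappa_{m+1}=-1$. The variable $x_i$ will
stand for an exit in state $\varphi_i$. Let $0\le j\le m$, and let $\varphi$ be
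any fan.

A \emph{$j$-piece from $\varphi$} is a tree $P\in T_j(\Sigma)$ together with a
winning run of $\B$. The run has state $\varphi$ at the root, state $\varphi_i$ at
every leaf $x_i$, and states among $\varphi_{j+1},\ldots,\varphi_m$ at all other
nodes.

A pair $(u,r)$ of trees of $T_j(\Sp)$ is \emph{$j$-good for $\varphi$} if
$\sem{u}=\sem{r}$, the tree $r$ is regular, and $\A$ has a winning run on $r$ such
that:
\begin{itemize}
\item the root has state $\mathrm{out}(\varphi)$, and every leaf $x_i$ has state
$\mathrm{in}(\varphi_i)$;
\item every node strictly between the root and a variable has colour at most
$\kappa_{j+1}$.
\end{itemize}
For instance, $(z_q,z_q)$ is $j$-good for $\varphi$ when
$q=\mathrm{out}(\varphi)$.

\medskip\noindent\textbf{Merging.}
Let $(u_v,r_v)_{v\in V}$ be a countable family of pairs which are $j$-good for
$\psi$. If it is empty, add the pair just mentioned. The trees $u_v$ take finitely
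many values $d_0,\ldots,d_{N-1}$. Enumerate $V$, with repetitions, as
$v_0,v_1,\ldots$ in such a way that $\sem{u_{v_k}}=d_{k\bmod N}$. The \emph{merge}
of the family is the pair
\[
C=F_\psi(u_{v_0},u_{v_1},u_{v_2},\ldots),\qquad
D=F_\psi(r_{v_0},\ldots,r_{v_{N-1}},r_{v_0},\ldots,r_{v_{N-1}},\ldots).
\]
Every $u_v$ is an alternative of the spine $C$. The tree $D$ is regular by (F1),
and it has a winning run from $\mathrm{in}(\psi)$ by (F2). Finally
$\sem{C}=\sem{D}$, by condition~(\ref{eq/comp}) applied to the tree
$F_\psi(g_0(\bar x),g_1(\bar x),\ldots)$, where the $g_k$ are fresh letters of
arity $j$.

\begin{lemma}
\label{lem/main}
For every $j$-piece $P$ from $\varphi$, there is a pair $(u,r)$ which is $j$-good
for $\varphi$ and such that $P$ is a resolution of $u$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. An $m$-piece is a single letter applied to
variables. By the definition of the transitions of $\B$, we can take $u=r=P$.

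Let $j<m$, and put $\psi=\varphi_{j+1}$ and $y=x_{j+1}$. Let $V$ be the set of
nodes of $P$, other than its root $\varepsilon$, whose state is $\psi$. For
$v\in V\cup\{\varepsilon\}$, let $P|_v$ be the subtree of $P$ at $v$. Let $P_v$ be
obtained from $P|_v$ by cutting each path at its first node of $V$ strictly below
$v$, and writing $y$ there. Then $P_v$ is a $(j+1)$-piece, from $\varphi$ if
$v=\varepsilon$ and from $\psi$ otherwise. The induction hypothesis gives a
$(j+1)$-good pair $(u_v,r_v)$ for it.

\smallskip\noindent\emph{Case 1: $\kappa_{j+1}$ is even.}
Let $(C,D)$ be the merge of $(u_v,r_v)_{v\in V}$, and set
\[
u=u_\varepsilon[y:=\mu y.\,C],\qquad r=r_\varepsilon[y:=\mu y.\,D].
\]
The tree $r$ is regular, and $\sem{u}=\sem{r}$ by~(\ref{eq/comp}). To obtain $P$ as
a resolution of $u$, first resolve $u_\varepsilon$ into $P_\varepsilon$. Each leaf
$y$ of this resolution corresponds to a node $v\in V$. In the copy of $C$ attached
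there, choose the alternative $u_v$, resolve it into $P_v$, and continue in the
same way.

The runs on $r_\varepsilon$ and on the copies of $D$ fit together, since the leaves
$y$ and the root of $D$ all have state $\mathrm{in}(\psi)$. Consider a path from
the root of $D$ to a variable, the variable excluded. Its greatest colour up to
the root of an alternative $r_v$ is exactly $\kappa_{j+1}$, by (F2). Its later
colours are at most $\kappa_{j+2}\le\kappa_{j+1}$. So a branch of $r$ which crosses
infinitely many copies of $D$ has $\kappa_{j+1}$ as its greatest recurring colour,
and is winning. Any other infinite branch ends in $r_\varepsilon$ or in one copy
of $D$, and is winning too. The same bounds show that the nodes strictly between
the root of $r$ and a variable have colour at most $\kappa_{j+1}$. Hence $(u,r)$
is $j$-good.

\smallskip\noindent\emph{Case 2: $\kappa_{j+1}$ is odd.}
Apart from the root and the variables, all nodes of $P$ have colour at most
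$\kappa_{j+1}$. Since the run is winning, no branch meets $V$ infinitely often. So
the relation ``is strictly below'' is well-founded on $V\cup\{\varepsilon\}$. By
induction along it, we construct $j$-good pairs $(\hat u_v,\hat r_v)$, for
$\varphi$ if $v=\varepsilon$ and for $\psi$ otherwise, such that $P|_v$ is a
resolution of $\hat u_v$.

Let $(C_v,D_v)$ be the merge of the pairs $(\hat u_w,\hat r_w)$, for $w\in V$
strictly below $v$. Set
\[
\hat u_v=u_v[y:=C_v],\qquad \hat r_v=r_v[y:=D_v].
\]
The two trees have the same value, and the second is regular. To obtain $P|_v$,
resolve $u_v$ into $P_v$. At the leaf $y$ which corresponds to $w$, choose
$\hat u_w$ and resolve it into $P|_w$.

The runs on $r_v$ and $D_v$ fit together as before. Each infinite branch ends in
$r_v$ or in one copy of $D_v$, so it is winning. Strictly between the root and a
variable, the colours are at most $\kappa_{j+2}$ inside $r_v$. They are at most
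$\kappa_{j+1}$ inside $D_v$, by (F2) and the goodness of the pairs
$(\hat u_w,\hat r_w)$. So $(\hat u_v,\hat r_v)$ is $j$-good. The required pair is
$(\hat u_\varepsilon,\hat r_\varepsilon)$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th/cover}]
The set $R^\circ$ is MSO-definable by Theorem~\ref{th/rabin}, and the first item is
Lemma~\ref{lem/pad}. A tree $t\in R^\circ$, with an accepting run, is a $0$-piece
from an initial fan $\varphi$. Let $(u',r')$ be the pair given by
Lemma~\ref{lem/main}, and put $u=F_\varphi(u',u',\ldots)$ and
$r=F_\varphi(r',r',\ldots)$. Then $t$ is a resolution of $u$, and
$\sem{u}=\sem{r}$. By (F1) and (F2), the tree $r$ is regular and accepted by $\A$.
\qed
\end{proof}

\section{Finitary semantics with choice capture MSO}
\label{sec/main}

Say that $M\subseteq T_0(\Sp)$ \emph{certifies} $L\subseteq T_0(\Sigma)$ if
$M\subseteq\must(L)$ and $\pad(t)\in M$ for every regular $t\in L$. One may think
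of $M$ as the set of programs validated by an analysis. The analysis has to be
sound, but it need only be complete on padded regular trees.

\begin{proposition}
\label{prop/cert}
If a recognisable set certifies $L$, then $L$ has an MSO-definable subset which
contains all the regular trees of $L$. If $L$ and its complement are both
certified by recognisable sets, then $L$ is MSO-definable.
\end{proposition}

\begin{proof}
Let $M$ certify $L$, and fix a finitary semantics recognising $M$. Take $R$ from
Theorem~\ref{th/cdk}, and then $R^\circ$ from Theorem~\ref{th/cover}. If $t\in L$
is regular, then $\pad(t)$ is a regular tree of $M$, hence of $R$, and so
$t\in R^\circ$.

Now let $t\in R^\circ$ be arbitrary, and take $u$ and $r$ as in
Theorem~\ref{th/cover}. The regular tree $r\in R$ belongs to $M$. Since
$\sem{u}=\sem{r}$, so does $u$. Its resolution $t$ therefore belongs to $L$. This
proves the first assertion.

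For the second, we obtain MSO-definable sets $L_1\subseteq L$ and
$L_2\subseteq T_0(\Sigma)\setminus L$ whose union contains every regular tree. By
Theorem~\ref{th/rabin}, the complement of this union is empty. Hence $L=L_1$.
\qed
\end{proof}

In denotational models, choice is usually expressed through an order. Call a tree
\emph{guarded} if each of its variable leaves lies below a letter of $\Sigma$.

\begin{definition}
A \emph{finitary semantics with choice} is a finitary semantics over $\Sigma$
extended with two binary symbols $\sqcap$ and $\sqcup$, whose sets $A_n$ are
partially ordered. Implication~(\ref{eq/comp}) is required to hold with $\le$ in
place of both equalities. For every guarded $s$ and every $s'$, we require
\begin{gather*}
\sem{s\sqcap s'},\ \sem{s'\sqcap s}\;\le\;\sem{s}\;\le\;\sem{s\sqcup s'},\ \sem{s'\sqcup s},\\
\sem{s\sqcap(s\sqcap(s\sqcap\cdots))}\;=\;\sem{s}\;=\;\sem{s\sqcup(s\sqcup(s\sqcup\cdots))}.
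\end{gather*}
\end{definition}

No distributivity law is assumed, and the two choices need not be interpreted as
meets and joins.

\begin{theorem}
\label{th/main}
For every set $L\subseteq T_0(\Sigma)$, the following are equivalent:
\begin{enumerate}
\item $L$ is MSO-definable;
\item $\may(L)$ and $\must(L)$ are recognised by finitary semantics;
\item there is a finitary semantics with choice in which membership of a closed
$\Sigma$-tree in $L$ depends only on its value.
\end{enumerate}
Neither of the two conditions in item 2 can be omitted.
\end{theorem}

\begin{proof}
$(1\Rightarrow2)$ The sets $\may(L)$ and $\must(L)$ are MSO-definable. They are
therefore recognisable by Proposition~\ref{prop/col}.

$(2\Rightarrow1)$ The only resolution of $\pad(t)$ is $t$. So $\must(L)$ certifies
$L$, and the complement of $\may(L)$ certifies the complement of $L$. Apply
Proposition~\ref{prop/cert}.

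$(1\Rightarrow3)$ Take an alternating automaton for $L$ whose colours are at least
$2$. Extend it by
\begin{align*}
\delta(q,\sqcap)&=(1,q)\wedge(2,q), & \Omega(q,\sqcap)&=0,\\
\delta(q,\sqcup)&=(1,q)\vee(2,q), & \Omega(q,\sqcup)&=1,
\end{align*}
and order its coloured semantics by inclusion. Monotonicity is
Proposition~\ref{prop/col}. Placing colours $0$ and $1$ above a guarded tree does
not change the exits of its run-trees. An infinite path of $\sqcap$-nodes is
winning, and an infinite path of $\sqcup$-nodes is not. The laws of choice follow.

$(3\Rightarrow1)$ The set $L$ is a Boolean combination of the finitely many sets
$L_d=\{t\in T_0(\Sigma)\mid d\le\sem{t}\}$, for $d\in A_0$. It suffices to treat
one of them.

First read $\oplus$ as $\sqcap$. The second law of choice and~(\ref{eq/comp}) give
$\sem{\pad(t)}=\sem{t}$. Suppose that $t$ is a resolution of a closed tree $u$. Let
$s$ be $t$ with a fresh letter $g_v$ at each node $v$. Then $t=s\theta'$, where
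$\theta'(g_v)=a(\bar x)$ for the label $a$ of $v$. Also $u=s\theta$, where
$\theta(g_v)$ is the finite path of choices leading to that letter, together with
the closed subtrees discarded along it, and ends in $a(\bar x)$. The first law
gives $\sem{\theta(g_v)}\le\sem{\theta'(g_v)}$, whence $\sem{u}\le\sem{t}$. So the
recognisable set $\{u\mid d\le\sem{u}\}$ certifies $L_d$.

Now read $\oplus$ as $\sqcup$. The same argument gives $\sem{\pad(t)}=\sem{t}$ and
$\sem{t}\le\sem{u}$. So $\{u\mid d\not\le\sem{u}\}$ certifies the complement of
$L_d$. Proposition~\ref{prop/cert} shows that $L_d$ is MSO-definable.

The last assertion is Proposition~\ref{prop/oneside}.
\qed
\end{proof}

Item 2 yields a maximality property of MSO.

\begin{corollary}
The MSO-definable sets form the largest class of tree languages which is closed
under complement and under $\may$, and whose members all have a finitary
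semantics.
\end{corollary}

Item 3 yields the universality of the coloured semantics. We use the following
results of~\cite{gm}. The denotation $\sem{\G}_\A$ of a scheme in the coloured
Scott model is computable, and is the set of states from which $\A$ accepts
$\val{\G}$. Moreover, if $\val{\G}$ satisfies an MSO formula
$\exists X\,\chi[X]$, one can compute a scheme generating $\val{\G}$ with a
witness $X$ marked. The last result is originally due to Carayol and
Serre~\cite{cs}.

\begin{corollary}
Fix a finitary semantics with choice, and a value $d\in A_0$.
\begin{enumerate}
\item There is an automaton $\A$ such that, for schemes $\G$ over $\Sigma$ of
every order, $\sem{\val{\G}}$ is a function of $\sem{\G}_\A$. In particular it is
computable from $\G$.
\item Given a scheme $\G$ over $\Sp$, one can decide whether $\val{\G}$ has a
resolution of value $d$. If it does, one can compute a scheme which generates such
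a resolution.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{th/main}, the closed $\Sigma$-trees of any given value form an
MSO-definable set. For the first item, take the disjoint union of automata for
these finitely many sets. For the second, let $\chi[X]$ say that going left exactly
at the $\oplus$-nodes in $X$ gives a resolution of value $d$. Decide whether
$\exists X\,\chi[X]$ holds, and if so compute a scheme with a witness marked. Then
replace the marked and unmarked symbols $\oplus$ by the first and second
projection.
\qed
\end{proof}

\section{Conclusions and perspectives}
\label{sec/ccl}

A finitary semantics of infinite trees which accounts for both angelic and demonic
choice recognises only MSO properties. Parity conditions are therefore sufficient
for all such semantics, and decidability of model-checking and of selection
follows without any assumption of effectiveness. Without choice, definability and
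decidability both fail on schemes of order one.

Our theorem does not classify the finite models of the $\lambda Y$-calculus which
lack compatibility with infinite substitutions. This case is of interest because
some properties outside MSO, such as unboundedness, are decidable on recursion
schemes~\cite{parys}, while others, such as equality of two value trees, are
not~\cite{xs}. We also leave open whether finitely branching choice suffices in
Theorem~\ref{th/main}, and whether a similar characterisation holds for the
higher-order parity automata of~\cite{mellies}, which read terms with binders.

\end{document}
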